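\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator\supp{supp}

\begin{document}
\title[Pile-ups on irregular slip planes]{Two-dimensional pile-ups of edge dislocations on irregularly spaced slip planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of individual edge dislocations that glide on parallel slip planes and are pushed against a straight obstacle. The dislocations are not assumed to form walls, and the planes are not assumed to be equally spaced. For an arbitrary periodic arrangement of planes we derive the continuum energy and give its minimiser in closed form, in terms of convex envelopes. For independent random spacings, the affine density profile of the wall model is replaced by the power law $x^{-5/3}$, with an explicit constant. Our main result concerns the discrete system in a large random array. If a pile-up of periodic walls has length of order $\gamma\gg1$, then any amount of disorder stretches the pile-up to a length at least of order $\gamma^4$. The mean distance of the dislocations from the obstacle is asymptotically $s^2\gamma^2$, where $s^2$ is the variance of the spacing. For uniformly distributed planes this is exactly twice the Eshelby--Frank--Nabarro value.
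\end{abstract}

\maketitle

\section{Introduction and motivation}

A grain boundary stops gliding dislocations. The queue that forms behind it produces the back stress that continuum theories of plasticity try to model. For a single slip plane the equilibrium was found by Eshelby, Frank and Nabarro \cite{EFN}. In a real grain many parallel planes are active, and their pile-ups screen one another.

The mathematical theory of this screening rests on two simplifications: the planes are equally spaced, and the dislocations are tied together in rigid vertical walls. The problem is then one-dimensional and convex. Geers, Peerlings, Peletier and Scardia \cite{GPPS} proved that a long and dense pile-up of walls has an affine density; see also \cite{RPGK,Hall,vMMP}. Garroni, van Meurs, Peletier and Scardia \cite{GvMPS} found the boundary layer that corrects this density at the obstacle, and van Meurs \cite{vM} derived that layer from the discrete wall energy in part of the parameter range. Two-dimensional energies of edge dislocations have been studied in the mean-field limit \cite{MPS,MRS}, where the spacing of the planes is no longer visible.

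Saada and Bouchaud \cite{SB} and Zaiser and Groma \cite{ZG} pointed out that the stress field of a wall depends strongly on its periodicity. On this ground the latter authors questioned the use of walls as a model for pile-ups. To our knowledge, the ground state has not been determined when the two simplifications are dropped. That is the problem we address.

\smallskip

We measure lengths in units of the mean distance $h$ between slip planes. The planes are the lines $y=y_j$, with $0=y_0<y_1<\cdots$ and $y_{j+M}=y_j+M$. Each of the $M$ planes in a period carries $n$ dislocations with the same horizontal Burgers vector, at the points $z_{ij}=(x_{ij},y_j)$. The only constraint is the obstacle, $x_{ij}\ge0$. Two edge dislocations interact through the potential $W(z)=-\log|z|+x^2/|z|^2$, where $z=(x,y)$. Its periodic version is
\begin{equation}\label{WM}
W_M(x,y):=\frac1M\sum_{q}\frac{\pi}{|q|}\,(1+|qx|)\,e^{-|qx|}e^{iqy},\qquad q\in\frac{2\pi}M\Z\setminus\{0\}.
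\end{equation}
Let $K$ be the elastic prefactor of $W$ and let $\sigma$ be the applied force on a dislocation. The energy per plane of $\bx=(x_{ij})$, divided by $Kn^2$, is
\begin{equation}\label{En}
E_n(\bx):=\frac1{2Mn^2}\sum_{(i,j)\ne(i',j')}W_M(z_{ij}-z_{i'j'})+\frac{\log M}{2n}+\frac{\bar x}{\gamma^2},
\qquad \bar x:=\frac1{Mn}\sum_{i,j}x_{ij},
\end{equation}
where $\gamma:=\sqrt{nK/(\sigma h)}$. The constant middle term accounts for the dependence of the self-energies on the period. Up to a numerical factor, $\gamma$ is the parameter of \cite{GvMPS}. The energy $E_n$ has minimisers, but it is not convex in general, since dislocations on different planes can attract each other.

Equally spaced planes provide the benchmark. We check in Appendix~\ref{app:walls} that the minimiser of \eqref{En} then consists of exact walls. By \cite{GPPS}, both $\bar x$ and the extent of the limiting profile are of order $\gamma$ when $1\ll\gamma\ll n$.

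\subsection{Explicit solution for an arbitrary arrangement}
We first fix the planes and take the limit $1\ll\gamma\ll n$. A configuration is represented by the probability measures $\rho_j=\frac1n\sum_i\delta_{x_{ij}/\gamma}$, and we put $\bar\rho:=\frac1M\sum_j\rho_j$. The limit energy is
\begin{equation}\label{E}
E(\rho):=\int_0^\infty\bigg(\sum_q\frac{2\pi}{q^2}\Big|\frac1M\sum_{j=1}^M\rho_j(x)e^{-iqy_j}\Big|^2+x\bar\rho(x)\bigg)dx,
\end{equation}
with $E(\rho)=+\infty$ unless all the $\rho_j$ belong to $L^2$.

To describe its minimiser, let $\mu:=\sum_{j\in\Z}\delta_{y_j}$. Let $B$ be the periodic function given by $B(y):=j-y$ on $[y_j,y_{j+1})$, so that $B'=\mu-1$. For $0<\alpha\le1$ set
\begin{equation}\label{Psi}
\Psi_\alpha(y):=\frac\alpha2y^2+\int_0^yB,\qquad D_\alpha:=\Psi_\alpha-\Psi_\alpha^{**},\qquad X(\alpha):=\sqrt{8\pi\av{D_\alpha}}.
\end{equation}
Here $\Psi_\alpha^{**}$ is the convex envelope, $D_\alpha$ is periodic, and $\av\cdot$ denotes the average over a period. For $\alpha<1$ the contact set $\{D_\alpha=0\}$ consists of some of the $y_j$, which we call \emph{active}. If $y_j$ is active, let $\omega_j(\alpha)$ be half the distance between its two active neighbours. Otherwise let $\omega_j(\alpha):=0$. Finally, let $\Lambda(\alpha):=\frac1M\sum H^3$, where $H$ runs over the lengths of the gaps between consecutive active planes in a period.

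The function $X$ decreases from a finite value $X(0)$ to $X(1)=0$. We denote its inverse by $\alpha_x$, and put $\alpha_x:=0$ for $x\ge X(0)$.

\begin{thm}\label{thm:explicit}
Fix the planes and let $1\ll\gamma\ll n$. Then $\gamma E_n$ $\Gamma$-converges to $E$ in the narrow topology, and sequences with bounded $\gamma E_n$ are pre-compact. The unique minimiser of $E$ is
\begin{equation}\label{rhostar}
\rho^*_j(x)=\int_0^{\alpha_x}\frac{\omega_j(\alpha)}{X(\alpha)}\,d\alpha .
\end{equation}
Its mean density satisfies
\begin{equation}\label{backstress}
-\frac\pi3\,\Lambda(\alpha_x)\,\frac{d\bar\rho^*}{dx}=1\qquad\text{for a.e. }x\in(0,X(0)).
\end{equation}
\end{thm}

For equal spacings $\omega_j=\Lambda=1$, and we recover the affine profile. In general the planes run out of dislocations one after another as $x$ grows. The coefficient of the back stress in \eqref{backstress} is the third moment of the gaps between the planes that remain.

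\subsection{Random slip planes}
Let $h_1,h_2,\dots$ be independent and identically distributed positive random variables with mean $1$, variance $s^2>0$, and finite moments of all orders. We set
\begin{equation}\label{planes}
y_j:=M\,\frac{h_1+\dots+h_j}{h_1+\dots+h_M},\qquad 0\le j\le M.
\end{equation}
Exponential variables have $s=1$ and give, up to a translation, $M$ independent and uniformly distributed planes. The first consequence of disorder is a heavy tail.

\begin{thm}\label{thm:tail}
Let the planes be given by \eqref{planes}, let $M\to\infty$, and let $x=x_M$ satisfy $1\ll x\ll M^{3/4}$. Then, in probability,
\[
x^{5/3}\bar\rho^*(x)\to\frac25\Big(\frac{2\pi s^4}3\Big)^{1/3},
\qquad
x^{2/3}\int_x^\infty\bar\rho^*\to\frac35\Big(\frac{2\pi s^4}3\Big)^{1/3}.
\]
\end{thm}

Such a tail has infinite first moment, so the scaling of Theorem~\ref{thm:explicit} cannot describe the mean distance in an arbitrarily large array. For this we return to the discrete energy. Let $\eta$ be the mollifier fixed in Section~\ref{sec:notation}, and let
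\[
Z_\gamma:=\frac12\sum_q\frac\pi{|q|}\,\widehat\eta(\gamma^4q)^2\,\Big|\frac1M\sum_{j=1}^Me^{-iqy_j}\Big|^2 .
\]
This is the elastic energy obtained by putting all dislocations on the obstacle and smearing them vertically over the length $\gamma^4$. For uniformly distributed planes, $\EE Z_\gamma=\frac12\log(M/\gamma^4)+O(1)$ when $M\ge\gamma^4$. The next theorem is our main result.

\begin{thm}\label{thm:main}
Let the planes be given by \eqref{planes}, and suppose that
\begin{equation}\label{regime}
\gamma\to\infty,\qquad M\gg\gamma^4,\qquad n\gg\log\gamma .
\end{equation}
Let $\bx$ be a minimiser of $E_n$, or any configuration with $E_n(\bx)\le\min E_n+o(1)$.
\begin{enumerate}[(i)]
\item $\min E_n-Z_\gamma$ converges in probability to a constant $c_*$ that depends only on $s$ and $\eta$.
\item $\bar x/\gamma^2\to s^2$ in probability.
\item For every $\theta>0$ there is $c>0$ such that
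\[
\liminf\,\PP\bigg(\frac1{Mn}\sum_{i,j}\big(x_{ij}-c\gamma^4\big)^+\ge c\gamma^2\bigg)\ge1-\theta .
\]
\end{enumerate}
\end{thm}

There is no upper bound on $M$, so the infinite-volume limit may be taken first. The condition on $n$ includes the whole range $1\ll\gamma\ll n$. In physical units, (ii) says that
\begin{equation}\label{law}
\text{mean distance from the obstacle}=(1+o(1))\,s^2\,\frac{nK}\sigma .
\end{equation}
By (iii), a fixed share of this mean comes from dislocations beyond $c\gamma^4$, although by (ii) these form a fraction of at most order $\gamma^{-2}$.

\subsection{Conclusion and comments}
The wall model is exact for equally spaced planes, but its predictions are unstable under independent perturbations of the spacings, however small. Periodic walls give a mean distance of order $\sqrt{nKh/\sigma}$. The law \eqref{law} has a different power of the stress and does not contain $h$.

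\emph{Origin of the exponents.} The following heuristic argument guides the proof. Over a height $\ell$ the density of planes fluctuates by $\ell^{-1/2}$. If these fluctuations stay on the obstacle, each dyadic scale $\ell$ costs an energy of order one. Spreading them over a distance $x\gg\ell$ reduces the cost to $\ell/x$. Since densities are non-negative, this requires moving a fraction $\ell^{-1/2}$ of all dislocations, which costs $\ell^{-1/2}x/\gamma^2$. The best choice is $x=\gamma\ell^{3/4}$, so a fraction $(x/\gamma)^{-2/3}$ reaches the distance $x$. The mechanism stops when $x\approx\ell$, that is, at $\ell\approx\gamma^4$.

\emph{The factor two.} Take uniformly distributed planes and prescribe the positions of rigid walls. The interactions between different planes then have mean zero, and the expected energy is that of a single plane. This suggests the value $(n-1)K/(2\sigma)$ of \cite{EFN} for the mean distance. The true value \eqref{law} is twice as large, because free dislocations screen all wavelengths up to $\gamma^4$ rather than $\gamma^2$.

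\emph{Back stress.} Under a constant load, the back stress of \cite{EBG} makes $\bar\rho'$ constant, and that of \cite{GCZ} makes $\bar\rho'/\bar\rho$ constant. The power law of Theorem~\ref{thm:tail} corresponds instead to a constant value of $\bar\rho^{-8/5}\bar\rho'$.

\emph{Methods.} The $\Gamma$-convergence proof adapts the Fourier argument of \cite{GPPS}. The envelope in \eqref{Psi} is the one that solves the inviscid Burgers equation at time $1/\alpha$ with initial velocity $B$. Brownian initial velocities were studied in \cite{Sinai,SAF,CD,Bertoin}, and we obtain the constant in Theorem~\ref{thm:tail} from Bertoin's theorem. For Theorem~\ref{thm:main} we correct fluctuations scale by scale, in the spirit of optimal matching \cite{AKT}, and we use the IMS localisation formula \cite{CFKS}.

\emph{Scope.} Theorem~\ref{thm:tail} concerns the limit $\gamma\to\infty$ followed by $M\to\infty$. We do not claim this pointwise profile in the regime \eqref{regime}, and we do not treat the crossover between the two regimes. The number of dislocations on each plane is prescribed throughout. Sources that adapt this number to the local spacing would lead to a different problem.

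\medskip
Theorems~\ref{thm:explicit}, \ref{thm:tail} and \ref{thm:main} are proved in Sections~\ref{sec:explicit}, \ref{sec:tail} and \ref{sec:main}. Appendix~\ref{app:walls} treats equal spacings, and Appendix~\ref{app:planes} proves the properties of \eqref{planes} that we use.

\subsection{Assumptions and notation}\label{sec:notation}
We write $a\ll b$ for $a/b\to0$, and $\widehat f(k):=\int fe^{-ikx}dx$ on $\R$. Sums over $q$ run over the non-zero frequencies of the period in use. We fix an even function $0\le\eta\in C_c^\infty(-1,1)$ of unit mass such that $\widehat\eta$ is non-negative and non-increasing on $(0,\infty)$.\footnote{Restrict $\psi*\psi$ to a line through the origin, where $0\le\psi\in C_c^\infty(\R^3)$ is radial, and normalise. The Fourier transform of the restriction is a multiple of $\int_{|k|}^\infty\widehat\psi(p)^2p\,dp$.} Convolution with $\eta_\ell:=\ell^{-1}\eta(\cdot/\ell)$ always acts on the variable $y$. A \emph{dyadic} number is an integer power of $2$.

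By \eqref{WM} and Poisson summation, the Fourier transform of $W_M$ in $x$ is
\begin{equation}\label{S}
S(k,y)=\frac1M\sum_q\frac{4\pi q^2}{(k^2+q^2)^2}e^{iqy}
=\frac\pi{|k|}\sum_{m\in\Z}\big(1-|k||y+mM|\big)e^{-|k||y+mM|}.
\end{equation}
The derivatives $\partial_xW_M$, $\partial_x^2W_M$ and $\partial_y^2W_M$ are the sums of the periodic translates of the same derivatives of $W$. Hence, with $|y|_M:=\operatorname{dist}(y,M\Z)$ and $\partial\in\{\partial_x,\partial_y\}$,
\begin{equation}\label{Wbounds}
|\partial^2W_M|\le C|y|_M^{-2},\qquad |\partial^2(W_M-W)|\le CM^{-2}\quad\text{for }|y|\le M/2 .
\end{equation}
In terms of the wall potential $V(t)=t\coth t-\log|2\sinh t|$ of \cite{GPPS,GvMPS},
\begin{equation}\label{inplane}
W_M(x,0)=V(\pi x/M)\ge\max\Big\{0,\ \log\frac M{2\pi|x|}\Big\}.
\end{equation}

\section{Gamma-convergence and the explicit minimiser}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
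\textbf{Compactness and lower bound.} Let $\mathbf S(k)$ be the $M\times M$ matrix with entries $S(k,y_j-y_l)$. By the first formula in \eqref{S}, it is continuous in $k$ and satisfies $\mathbf S(k)\le\mathbf S(0)$. It is also positive definite, because a non-trivial combination of Dirac masses is not a constant. By the second formula, $\mathbf S(k)=\pi|k|^{-1}I+O(e^{-c|k|})$ as $|k|\to\infty$. Therefore, for all small $r>0$,
\[
\mathbf S^r(k):=\mathbf S(k)-\pi(k^2+r^{-2})^{-1/2}I
\]
is positive semi-definite and integrable. The subtracted scalar is the Fourier transform of the positive Bessel kernel $K_0(|x|/r)$.

We subtract this kernel from the interaction within each plane, which lowers the energy. The remaining kernel is bounded, so we can add its diagonal terms. With $\widehat\rho=(\widehat\rho_j)_j$ this gives
\begin{equation}\label{lb0}
\gamma E_n\ge\frac1{4\pi M}\int_\R\mathbf S^r(k/\gamma)\widehat\rho(k)\cdot\overline{\widehat\rho(k)}\,dk+\int x\,d\bar\rho-C_r\frac\gamma n .
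\end{equation}
The first moment yields tightness. The liminf inequality follows from Fatou's lemma, then monotone convergence as $r\to0$, and Plancherel's theorem.

\medskip
\textbf{Upper bound.} Let $E(\rho)<\infty$, and draw the points $x_{ij}/\gamma$ independently with laws $\rho_j$. Since $\mathbf S(k)\le\mathbf S(0)$ and $W_M(x,0)\ge0$, the expectation of $\gamma E_n$ is at most $E(\rho)+o(1)$. The empirical measures converge to $\rho$ in probability, and $\gamma E_n\ge-o(1)$ by \eqref{lb0}. Hence suitable realisations form a recovery sequence.

\medskip
\textbf{The minimiser.}
\textit{Step 1. Decomposition of $\mu$.} Let $\alpha<1$. The function $\Psi_\alpha$ is superlinear, $\Psi_\alpha(\cdot+M)-\Psi_\alpha$ is affine, and $\Psi_\alpha''=\mu-(1-\alpha)$. So $\Psi_\alpha$ is strictly concave between the planes, the contact set is a non-empty periodic set of planes, and $\Psi^{**}_\alpha$ is the piecewise affine interpolant of $\Psi_\alpha$ on this set.

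The number $D_\alpha(y)$ is the supremum, over $a\le y\le b$ with $b-a\le M$, of the height of $\Psi_\alpha(y)$ above the chord from $a$ to $b$. This height is affine in $\alpha$, with slope $-\frac12(y-a)(b-y)$. Thus $D_\alpha$ is Lipschitz and non-increasing in $\alpha$, and $D_1=0$. The active set grows with $\alpha$ and changes finitely many times. Between these changes,
\[
-\partial_\alpha D_\alpha=p_\alpha,\qquad p_\alpha(y):=\tfrac12(y-a)(b-y)\quad\text{on each gap }(a,b)\text{ of the active set}.
\]
With $\nu_\alpha:=\sum_j\omega_j(\alpha)\delta_{y_j}$ we have
\begin{equation}\label{palpha}
p_\alpha''=\nu_\alpha-1,\qquad \av{p_\alpha}=\frac{\Lambda(\alpha)}{12},\qquad X(\alpha)X'(\alpha)=-4\pi\av{p_\alpha}.
\end{equation}
Since $1\le\Lambda\le M^2$, the function $X$ is bounded and strictly decreasing, and $1/X$ is integrable. Moreover,
\[
(\Psi_\alpha^{**})''=\Psi_\alpha''-\int_\alpha^1p_{\alpha'}''\,d\alpha'=\mu-\int_\alpha^1\nu_{\alpha'}\,d\alpha' .
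\]
The left-hand side is a non-negative measure of mean $\alpha$. Letting $\alpha\to0$ gives $\int_0^1\omega_j=1$ for every $j$. By Fubini's theorem, \eqref{rhostar} therefore defines probability densities. Since $\av{\nu_\alpha}=1$, we have $(\bar\rho^*)'=1/(XX')$ at $\alpha=\alpha_x$, which is \eqref{backstress}.

\smallskip
\textit{Step 2. Optimality.} The first variation of $E$ at $\rho^*$ with respect to $\rho_j$ is $\frac1M(\phi(x,y_j)+x)$, where $\phi(x,\cdot)$ has mean zero and solves $-\partial_y^2\phi=4\pi(\sum_j\rho_j^*\delta_{y_j}-\bar\rho^*)$. By \eqref{palpha},
\[
\phi(x,\cdot)=-4\pi\int_0^{\alpha_x}\frac{p_\alpha-\av{p_\alpha}}{X(\alpha)}\,d\alpha,
\qquad
\partial_x(\phi+x)=\frac{p_{\alpha_x}}{\av{p_{\alpha_x}}}\quad\text{for a.e. }x<X(0),
\]
and $\phi=0$ for $x\ge X(0)$. So $\phi(x,y_j)+x$ is non-decreasing in $x$. It is constant as long as $y_j$ is active at level $\alpha_x$, and afterwards $\rho_j^*(x)=0$. Hence $\rho_j^*$ is concentrated where the first variation is smallest. As $E$ is strictly convex, $\rho^*$ is its unique minimiser.
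\end{proof}

\section{The density profile for random planes}\label{sec:tail}

From now on the planes are given by \eqref{planes}. Let $\beta$ be a standard two-sided Brownian motion. For a path $w$ put $w^*(T):=\sup_{|t|\le T}|w(t)|$, and let
\[
B^{\lambda,y}(t):=\lambda^{-1/2}\big(B(y+\lambda t)-B(y)\big).
\]
The randomness enters our proofs only through the next lemma, which is proved in Appendix~\ref{app:planes}.

\begin{lem}\label{lem:planes}
\begin{enumerate}[(i)]
\item For all $\lambda\ge1$, $p\ge1$ and $M$, we have $\EE\av{\sup_{|t|\le\lambda}|B(\cdot+t)-B|^p}\le C_p\lambda^{p/2}$.
\item Let $1\ll\lambda\ll M$. Suppose that, for some $T$ and $C$, the functional $\mathcal G$ satisfies
\[
|\mathcal G(w)-\mathcal G(\tilde w)|\le C\,(w-\tilde w)^*(T)\,\big(1+w^*(T)+\tilde w^*(T)\big).
\]
Then $\av{\mathcal G(B^{\lambda,\cdot})}\to\EE\,\mathcal G(s\beta)$ in $L^1(\PP)$.
\item Let $\Pi_r:=\frac1M\sum_{1\le j\ne l\le M}\min\{1,r^2|y_j-y_l|_M^{-2}\}$. For every $c>0$,
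\[
\lim_{r\to0}\limsup_{M\to\infty}\PP(\Pi_r>c)=0 .
\]
\end{enumerate}
\end{lem}

We also use the following result of Bertoin \cite[Theorem~1]{Bertoin}. Let $\Theta(t):=t^2/2+\int_0^t\beta$. For $u\ge0$, let $t(u)$ be the largest minimiser of $\Theta(t)-ut$ on $[0,\infty)$. Then $t(\cdot)-t(0)$ has the law of the first-passage process of $\beta(t)+t$. It is thus a subordinator with Laplace exponent $\theta\mapsto\sqrt{1+2\theta}-1$. In particular it has mean $1$ per unit time, and its L\'evy measure has third moment $3$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\textit{Step 1. Scaling limit of the envelope.} Let $M^{-1/2}\ll\alpha\ll1$ and $\lambda:=\alpha^{-2}$. Rescaling the description of $D_\alpha$ by chords gives $\alpha^3D_\alpha(y)=\mathcal D(B^{\lambda,y})$, where
\begin{equation}\label{calD}
\mathcal D(w):=\sup_{a,b>0}\bigg\{-\frac{ab}2+\frac1{a+b}\Big(b\int_{-a}^0w-a\int_0^bw\Big)\bigg\}.
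\end{equation}
Let $\mathcal D_T\ge0$ be the supremum over $a+b\le T$, for dyadic $T\ge1$. It is Lipschitz with respect to $w^*(T)$. The expression in braces is at most $ab\,[-\frac12+2w^*(a+b)/(a+b)]$, and so
\[
0\le\mathcal D(w)-\mathcal D_T(w)\le\sum_{T'>T\text{ dyadic}}T'\,w^*(T')\,\mathbf 1\{w^*(T')>T'/8\}.
\]
For $w=B^{\lambda,y}$, the mean of this sum over $y$ and over the planes is at most $C/T$, by Lemma~\ref{lem:planes}(i). The same bound holds for $w=s\beta$. Lemma~\ref{lem:planes}(ii) and Brownian scaling now give
\begin{equation}\label{Dlimit}
\alpha^3\av{D_\alpha}\to\EE\,\mathcal D(s\beta)=s^4d,\qquad d:=\EE\,\mathcal D(\beta).
\end{equation}

\textit{Step 2. We have $d=1/12$.} Replace $ab/2$ by $\vartheta ab/2$ in \eqref{calD}, with $w=\beta$. The result is a convex function of $\vartheta>0$, and by scaling its expectation is $\vartheta^{-3}d$. Let $(-a_0,b_0)$ be the largest open interval around $0$ on which $\Theta^{**}$ is affine, with $a_0b_0:=0$ if there is none. Then $-a_0b_0/2$ is a subgradient at $\vartheta=1$. Taking expectations, we find $3d=\frac12\EE[a_0b_0]$.

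The increments of $\beta$ are stationary and ergodic. Therefore
\[
\EE[a_0b_0]=\lim_{T\to\infty}\frac1T\sum\frac{H^3}6,
\]
where $H$ runs over the lengths of the maximal intervals in $[0,T]$ on which $\Theta^{**}$ is affine. Since $\Theta$ is superlinear, for large $u$ the minimisers of $\Theta(t)-ut$ on $\R$ lie in $[0,\infty)$. So, outside a bounded set, these lengths are the jumps of $t(\cdot)$. By Bertoin's theorem and the law of large numbers, $\EE[a_0b_0]=3/6$. Hence $d=1/12$.

\smallskip
\textit{Step 3. Conclusion.} By \eqref{Dlimit}, $\alpha^3X(\alpha)^2\to2\pi s^4/3$. We apply this with $\alpha$ equal to constant multiples of $x^{-2/3}$. Since $X$ is monotone, it follows that
\[
x^{2/3}\alpha_x\to c_s:=(2\pi s^4/3)^{1/3}\qquad\text{whenever }1\ll x\ll M^{3/4}.
\]
From \eqref{rhostar} and Fubini's theorem,
\[
\int_x^\infty\bar\rho^*=\alpha_x-x\bar\rho^*(x)=\int_1^\infty\frac{\alpha_{tx}}{t^2}\,dt .
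\]
As $\alpha_{tx}\le\alpha_x$, we may pass to the limit in the integral. Multiplied by $x^{2/3}$, it tends to $c_s\int_1^\infty t^{-8/3}dt=\frac35c_s$. Both claims follow.
\end{proof}

\section{The discrete energy in a large random array}\label{sec:main}

Throughout this section we assume \eqref{regime}, and $o(1)$ refers to convergence in probability. We separate the fluctuations of $\mu$ by wavelength. Those much longer than $\gamma^4$ hardly interact with the motion of the dislocations. Those much shorter than $\gamma^4$ can be screened at small cost. The remaining band gives a convex problem, which has a deterministic limit.

\subsection{Preliminary results}
\emph{Rescaling.} Put $\e:=\gamma^{-2}$ and $R:=M/\gamma^4$, so that $\e\to0$ and $R\to\infty$. We divide all lengths by $\gamma^4$ and give each plane the mass $\e$. The period becomes $R$, and the planes are described by
\[
\mu_\e:=\e\sum_j\delta_{\e^2y_j}=\e^{-1}+\xi,\qquad \xi=b',\qquad b(y):=\e B(y/\e^2).
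\]
Lemma~\ref{lem:planes}(ii) applies to the paths $b^y:=b(y+\cdot)-b(y)$, with $\lambda=\gamma^4$. If $O_\ell(y)$ is the oscillation of $b$ on $[y-\ell,y+\ell]$, then Lemma~\ref{lem:planes}(i) gives
\begin{equation}\label{osc}
\EE\av{O_\ell^p}\le C_p\ell^{p/2}\qquad\text{for }\ell\ge\e^2 .
\end{equation}

A non-negative measure $\rho$ with compact support in $[0,\infty)\times(\R/R\Z)$ is \emph{admissible} if its $y$-marginal is $\mu_\e$. Its energy is $\mathcal E(\rho):=\frac12\|\rho\|^2+L(\rho)$, where
\[
L(\rho):=\frac1R\int x\,d\rho,\qquad
\|\rho\|^2:=\frac1R\iint W_R(z-z')\,d\rho\,d\rho=\sum_q\int_\R\frac{2q^2}{(k^2+q^2)^2}|\widehat\rho(k,q)|^2dk,
\]
and $\widehat\rho(k,q):=\frac1R\int e^{-ikx-iqy}d\rho$. These are the load and the interaction in \eqref{En}, written in the new variables. In particular, the empirical measure of $\bx$, with mass $\e/n$ at each dislocation, is admissible and has $L(\rho)=\bar x/\gamma^2$.

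We use the seminorm $\|\cdot\|$ and its bilinear form $(\cdot,\cdot)$ for distributions as well. They vanish on terms that do not depend on $y$, and we omit such terms. Inside them, a distribution $g(y)$ stands for $\delta_0(x)\otimes g(y)$. For example, with $\xi_\ell:=\eta_\ell*\xi$ we have $Z_\gamma=\frac12\|\xi_1\|^2$. For functions $v(x,y)$ and $f(y)$, the Fourier representation gives
\begin{equation}\label{norms}
\begin{gathered}
\|\partial_xv\|^2\le\pi\int\av{v^2}\,dx,\qquad \|\partial_yv\|^2\le4\pi\int\av{v^2}\,dx,\\
\|f'\|^2=\pi\sum_q|q||\widehat f_q|^2\le\pi\av{f^2}^{1/2}\av{(f')^2}^{1/2}.
\end{gathered}
\end{equation}

\smallskip
\emph{Slip.} An admissible measure can be written as $\rho=\delta_0\otimes\mu_\e-\partial_xv_\rho$. Here $v_\rho(x,\cdot):=\rho((x,\infty)\times\cdot)$ for $x\ge0$, and $v_\rho:=0$ for $x<0$. Setting $|v|_1:=\int\av{v}\,dx$, we have $L(\rho)=|v_\rho|_1$.

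Let $\cC_A$ be the set of functions $v(x,y)$ that vanish for $x\notin[0,A]$, are non-increasing in $x\ge0$, and satisfy $0\le v\le A$ and $|\partial_yv|\le A$. Let $\cC:=\bigcup_A\cC_A$. Unless stated otherwise, these functions are $R$-periodic in $y$. For a Lipschitz function $g(y)$, and for $v\in\cC$ or $v=v_\rho$, an integration by parts gives
\begin{equation}\label{tau}
(g,\partial_xv)=\int\av{\tau[g]\,v}\,dx,\qquad \tau[g](x,\cdot):=T_x*g,\qquad T_x(y):=-\partial_xW=\frac{x(x^2-y^2)}{(x^2+y^2)^2}.
\end{equation}
For $x>0$ we have $|T_x(y)|\le x/(x^2+y^2)$, $|T_x'(y)|\le C/y^2$ and $\int T_x=0$. In particular,
\begin{equation}\label{taubound}
|(g,\partial_xv)|\le\pi\|g\|_\infty|v|_1 .
\end{equation}

The first lemma compares the discrete and the continuum energy.

\begin{lem}\label{lem:discrete}
\begin{enumerate}[(i)]
\item Fix $\kappa>0$. Uniformly over all configurations $\bx$, with empirical measure $\rho$,
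\[
E_n(\bx)\ge\tfrac12\|\eta_\kappa*\rho\|^2+L(\rho)-o(1).
\]
\item If $\rho$ is admissible and supported in $\{x\le A\}$, then $\min E_n\le\mathcal E(\rho)+\frac1{2n}\log(2\pi A\gamma^4)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the original variables, let $W^r:=W_M*\eta_r*\eta_r$ with $r\in(0,1)$. The Fourier coefficients in \eqref{WM} are positive, so
\[
W^r(x,0)\le W_M(x,0),\qquad W^r(0,0)\le\log(M/r)+C .
\]
We also have $W^r-W_M\le C\min\{1,r^2|y|_M^{-2}\}$. For $|y|_M\ge4r$ this follows from Taylor's formula and \eqref{Wbounds}. For $|y|\le4r$, the second bound in \eqref{Wbounds} allows us to replace $W_M$ by $W=-\log|z|+O(1)$, and the mollification of $-\log|z|$ is at most $C-\log\max\{r,|z|\}$.

We replace $W_M$ by $W^r$ in \eqref{En} and add the diagonal terms. In the rescaled variables this gives
\[
E_n(\bx)\ge\tfrac12\|\eta_{r\e^2}*\rho\|^2+L(\rho)-\frac{C+\log(1/r)}{2n}-C\Pi_r .
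\]
The monotonicity of $\widehat\eta$ gives $\|\eta_{r\e^2}*\rho\|\ge\|\eta_\kappa*\rho\|$ for small $\e$. We conclude by Lemma~\ref{lem:planes}(iii), since $r$ is arbitrary.

(ii) We may assume $\mathcal E(\rho)<\infty$. Let $\rho_j$ be the normalised distribution of $\rho$ on plane $j$, in the original variables, and draw the $x_{ij}$ independently with these laws. The expectation of $E_n$ is
\[
\mathcal E(\rho)+\frac1{2n}\Big(\log M-\frac1M\sum_j\iint W_M(x-x',0)\,d\rho_j\,d\rho_j\Big).
\]
Since $|x-x'|\le A\gamma^4$, the claim follows from \eqref{inplane}.
\end{proof}

The next lemma will produce the constant in \eqref{law}.

\begin{lem}\label{lem:log}
For fixed $\ell>0$, we have $\|\xi_\ell\|^2-\|\xi_1\|^2\to s^2\log(1/\ell)$ in probability.
\end{lem}

\begin{proof}
Let $b_\ell:=\eta_\ell*b$ and $I_\ell(t):=\av{(b_\ell(\cdot+t)-b_\ell)^2}$. By \eqref{norms}, $\|\xi_\ell\|^2=\frac12\int_\R I_\ell(t)t^{-2}dt$. By \eqref{osc} we have $\EE I_\ell(t)\le C_\ell\min\{t^2,|t|\}$ and $\EE\av{(b_\ell-b_1)^2}\le C_\ell$. Hence
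\[
\EE|I_\ell(t)-I_1(t)|\le C_\ell\min\{t^2,|t|^{1/2}\}.
\]
We can therefore apply Lemma~\ref{lem:planes}(ii) for each $t$ and use dominated convergence. The limit is the Brownian value
\[
s^2\int_0^\infty\frac{\widehat\eta(\ell q)^2-\widehat\eta(q)^2}q\,dq=s^2\log\frac1\ell .\qedhere
\]
\end{proof}

\subsection{Key estimates}
To preserve the positivity of $\rho$ we need pointwise bounds on the fluctuations. We obtain them by removing a small exceptional part at each scale.

\begin{lem}\label{lem:trunc}
Let $\ell\ge\e^2$ be dyadic, and set $a_\ell:=\max\{\ell^{-3/5},\ell^{-2/5}\}$. Then $\EE\|\xi_\ell-\xi_{2\ell}\|^2\le C$. Moreover, $\xi_\ell-\xi_{2\ell}=G_\ell'+e_\ell$ for smooth periodic functions $G_\ell$ and $e_\ell$ such that
\[
|G_\ell'|+\ell|G_\ell''|\le C_0a_\ell,\qquad \EE\av{G_\ell^2}\le C\ell,\qquad \EE\|e_\ell\|^2\le C\min\{\ell^2,\ell^{-2}\}.
\]
\end{lem}

\begin{proof}
We have $\xi_\ell-\xi_{2\ell}=f'$, where $f:=(\eta_\ell-\eta_{2\ell})*b$ satisfies $|f^{(k)}|\le C\ell^{-k}O_{2\ell}$ for $k\le2$. The first claim follows from \eqref{osc} and \eqref{norms}. Set
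\[
\theta:=\eta_\ell*\mathbf 1_{\{O_{3\ell}\le\ell a_\ell\}},\qquad G_\ell:=\theta f,\qquad e_\ell:=((1-\theta)f)' .
\]
On $\supp\theta$ we have $O_{2\ell}\le\ell a_\ell$. Together with $|G_\ell|\le|f|$, this gives the bounds on $G_\ell$. On $\supp(1-\theta)$ we have $O_{4\ell}>\ell a_\ell$. Hence
\[
\EE\|e_\ell\|^2\le\frac C\ell\,\EE\av{O_{4\ell}^2\mathbf 1_{\{O_{4\ell}>\ell a_\ell\}}}\le C(a_\ell\sqrt\ell)^{-20}=C\min\{\ell^2,\ell^{-2}\}.\qedhere
\]
\end{proof}

From now on $\kappa\le\frac12$ is dyadic, and $\zeta:=\xi_\kappa-\xi_{1/\kappa}$ is the middle band. Summing Lemma~\ref{lem:trunc} over dyadic scales gives
\begin{equation}\label{long}
\EE\|\zeta\|^2\le C\log^2\kappa,\qquad \xi_{1/\kappa}=g+e,\qquad \|g\|_\infty\le C\kappa^{2/5},\qquad \EE\|e\|^2\le C\kappa^2,
\end{equation}
with $g$ Lipschitz. This controls the long waves. The next lemma screens the short waves and, at the same time, places the dislocations on their planes.

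\begin{lem}\label{lem:short}
Fix $\kappa$ and $A\ge1$, and let $\e$ be small. For every $v\in\cC_A$ there is an admissible $\rho$, supported in $\{x\le A+1\}$, such that
\[
\|\rho-(\xi_\kappa-\partial_xv)\|\le Y_\kappa+o(1),\qquad L(\rho)\le|v|_1+C\kappa^{1/5}+o(1).
\]
Here $Y_\kappa$ and $C$ do not depend on $A$ or $v$, we have $\EE Y_\kappa^2\le C\kappa^{1/5}$, and the errors $o(1)$ are uniform in $v\in\cC_A$.
\end{lem}

\begin{proof}
\textit{Step 1. Screening.} Let $\ell_0$ be dyadic, with $\e^{6/5}\le\ell_0<2\e^{6/5}$. For dyadic $\ell\in[\ell_0,\kappa)$ put
\[
v_\ell(x,y):=\big(C_0a_\ell+G_\ell'(y)\big)\big(1-\ell^{-4/5}x\big)^+\mathbf 1_{\{x\ge0\}} .
\]
Then $v_\ell\in\cC$ and $|v_\ell|_1\le C\ell^{1/5}$. Up to terms independent of $y$, the distribution $\delta_0\otimes G_\ell'-\partial_xv_\ell$ equals $\ell^{-4/5}\mathbf 1_{[0,\ell^{4/5}]}(x)\,G_\ell'(y)$. By \eqref{norms},
\[
\EE\|G_\ell'-\partial_xv_\ell\|^2\le4\pi\ell^{-4/5}\,\EE\av{G_\ell^2}\le C\ell^{1/5}.
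\]
Let $\tilde v:=\sum_\ell v_\ell$ and $Y_\kappa:=\|\xi_{\ell_0}-\xi_\kappa-\partial_x\tilde v\|$. The triangle inequality gives $\EE Y_\kappa^2\le C\kappa^{1/5}$ and $|\tilde v|_1\le C\kappa^{1/5}$.

Put $u:=v+\tilde v$ and $U(x):=\|u(x,\cdot)\|_\infty+\ell_0\|\partial_yu(x,\cdot)\|_\infty$. Then
\begin{equation}\label{U}
U\le C_A\ell_0^{-3/5},\qquad \int U\le C_A .
\end{equation}
In particular $\e u\le1$ for small $\e$.

\smallskip
\textit{Step 2. Construction of $\rho$.} Since $0\le\e u\le1$ and $u$ is non-increasing in $x\ge0$, the measure $\rho^0:=\delta_0\otimes\mu_\e-\partial_x(\e u\mu_\e)$ is admissible. Let $x_0:=\e^{11/10}$, let $\chi$ be the uniform probability density on $[0,x_0]$, and let $\rho:=\chi*\rho^0$, where the convolution is in $x$. With $\tilde b:=b-\eta_{\ell_0}*b$, the identity $\e\mu_\e=1+\e\xi$ gives
\begin{equation}\label{fourterms}
\rho=\chi*(\xi_\kappa-\partial_xv)+\chi*(\xi_{\ell_0}-\xi_\kappa-\partial_x\tilde v)+\chi\otimes\tilde b'-\e\,\chi*\partial_x(u\xi).
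\end{equation}

\textit{Step 3. Estimates.} We apply \eqref{norms} to the four terms in \eqref{fourterms}. The first differs from $\xi_\kappa-\partial_xv$ by $-\partial_x$ of the function
\[
\xi_\kappa(y)(1-x/x_0)^+\mathbf 1_{\{x\ge0\}}+\chi*v-v .
\]
As $v$ has variation at most $2A$ in $x$, this difference has squared seminorm at most $Cx_0(\av{\xi_\kappa^2}+A^2)=o(1)$. The second term has seminorm at most $Y_\kappa$. The third has squared seminorm at most $4\pi\av{\tilde b^2}/x_0$, whose expectation is $O(\ell_0/x_0)=O(\e^{1/10})$.

For the fourth, write $u\xi=f+\partial_y(u\tilde b)$, where $f:=u\xi_{\ell_0}-\tilde b\,\partial_yu$. Let $\varphi:=|\xi_{\ell_0}|+|\tilde b|/\ell_0$. Then $|f|\le U\varphi$ and $|u\tilde b|\le\ell_0U\varphi$, and $\EE\av{\varphi^2}\le C/\ell_0$ by \eqref{osc}. Since $\chi'$ has total variation $2/x_0$,
\[
\|\e\,\chi*\partial_x(u\xi)\|^2\le C\e^2\Big(1+\frac{\ell_0^2}{x_0^2}\Big)\av{\varphi^2}\int U^2 .
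\]
By \eqref{U}, the right-hand side is bounded by a random variable, independent of $v$, whose mean is at most $C_A\e^2\ell_0^{-8/5}\le C_A\e^{2/25}$.

Finally, $L(\rho)=|u|_1+\e\int\av f\,dx+x_0/(2\e)$. The second term is at most $C_A\e\av\varphi$, whose mean is $O(\e^{2/5})$. The third is $O(\e^{1/10})$.
\end{proof}

It remains to study the middle band. For $v\in\cC$ let
\begin{equation}\label{P}
P(v):=\tfrac12\|\partial_xv\|^2+\int\av{(1-\tau[\zeta])v}\,dx=\tfrac12\|\zeta-\partial_xv\|^2-\tfrac12\|\zeta\|^2+|v|_1 .
\end{equation}

\begin{lem}\label{lem:band}
Fix $\kappa$. Then $\inf_{\cC}P$ converges in probability to a constant $P^*_\kappa$ that depends only on $\kappa$, $s$ and $\eta$. Moreover, for every $c>0$ there is $A$ such that $\PP(\inf_{\cC_A}P\le P^*_\kappa+c)\to1$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\kappa$. Write $\zeta=G'$, where $G:=(\eta_\kappa-\eta_{1/\kappa})*b$. The random variable
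\[
\Xi:=1+\|\zeta\|^2+\av{G^4+\zeta^4+|\zeta'|}
\]
has bounded expectation. We compare $P$ with a problem posed on blocks of length about $N^{10}$, where $N$ is a large integer.

\smallskip
\textit{Step 1. The block problem.} Let $I:=[-1,N^{10}+N^9+1]$. For a path $w$, let $\tau_w(x,\cdot):=T_x*(\eta_\kappa-\eta_{1/\kappa})'*w$, and set
\[
\mathcal P(w):=\inf_u\bigg\{\frac12Q(u)+\iint_{\R^2}(1-\tau_w)u\bigg\}\le0 .
\]
Here $Q\ge0$ is the quadratic form on $L^2(\R^2)$ with kernel $-\partial_x^2W$. The infimum is over non-periodic $u\in\cC$ that vanish for $y\notin I$ and satisfy $\iint u\le4N^{12}$. Define $\mathcal P_A$ in the same way with $\cC_A$, so that $\mathcal P_A\downarrow\mathcal P$ as $A\to\infty$.

The kernel that defines $\tau_w$ has integral zero and is bounded by $C/(1+y^2)$, uniformly in $x$. So $\mathcal P$ and $\mathcal P_A$ vanish at $w=0$ and are Lipschitz for the norm $\int|w(t)|(1+t^2)^{-1}dt$, uniformly in $A$. By \eqref{osc}, cutting $b^y$ off outside $[-T,T]$ changes it by $O(T^{-1/2})$ in this norm, in the mean. Lemma~\ref{lem:planes}(ii) therefore gives
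\begin{equation}\label{lln}
\av{\mathcal P(b^y)}\to\EE\,\mathcal P(s\beta)=:N^{10}d_N,\qquad \av{\mathcal P_A(b^y)}\to\EE\,\mathcal P_A(s\beta).
\end{equation}
Let $u$ be a competitor, translated vertically by $t$ and regarded as a periodic function. By \eqref{Wbounds}, $R\,P(u)$ differs from its block energy for the path $b^t$ by at most $CN^{24}/R^2$.

\smallskip
\textit{Step 2. Upper bound.} Choose $A=A(N)$ such that $\EE\,\mathcal P_A(s\beta)\le N^{10}d_N+1$. Place $\lfloor R/\Delta\rfloor$ translates of $I$ on the circle at mutual distances $\Delta:=N^{10}+3N^9$, and add up almost optimal competitors for $\mathcal P_A$ on these blocks. The sum belongs to $\cC_A$.

The gaps between the blocks are at least $N^9$. By \eqref{Wbounds}, the interaction of one block with all the others is thus at most $CN^{24}/N^{18}$. We average over the position of the first block and use \eqref{lln} to obtain
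\begin{equation}\label{bandup}
\inf_{\cC_A}P\le\frac{d_N}{1+3/N}+\frac CN+o(1).
\end{equation}

\textit{Step 3. Choice of the cuts.} Let $v\in\cC$ satisfy $P(v)\le0$, and put $m(y):=\int v\,dx$. By \eqref{P}, $\av m\le\Xi$. Call a point \emph{regular} if the centred Hardy--Littlewood maximal function of $m+|G|+|\zeta|+|\zeta'|$ is at most $N^2$ there. By the weak $(1,1)$ inequality, the other points in a period have measure at most $C\Xi R/N^2$.

Let $t_i:=t_0+iN^{10}$ for $0\le i<\lfloor R/N^{10}\rfloor$. In each interval $[t_i,t_i+N^9]$ that contains a regular point, select one and call it a \emph{cut}. The proportion of these intervals without a cut is at most $C\Xi/N$. We work on the event $\Xi\le N^{1/4}$, on which this proportion is small.

The cuts divide the circle into arcs of length at least $N^{10}/2$. An arc is \emph{good} if its ends belong to the intervals numbered $i$ and $i+1$, for some $i$, and \emph{bad} otherwise. The bad arcs have total length at most $C\Xi R/N+CN^{10}$.

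\smallskip
\textit{Step 4. Localisation.} Choose functions $\chi_l(y)\ge0$ with $\sum_l\chi_l^2=1$ and $|\chi_l'|\le C$. We take one function for each good arc and a single function $\chi_0$ for the union of the bad arcs. Each is supported within distance $1$ of its set. The localisation formula for the kernel $-\partial_x^2W_R$, together with \eqref{Wbounds}, gives
\begin{equation}\label{ims}
\Big|\|\partial_xv\|^2-\sum_l\|\partial_x(\chi_lv)\|^2\Big|
\le\frac CR\iint\frac{\sum_l(\chi_l(y)-\chi_l(y'))^2}{|y-y'|_R^2}\,m(y)m(y')\,dy\,dy' .
\end{equation}
The numerator is at most $C\min\{1,|y-y'|_R^2\}$. It vanishes unless the shorter arc from $y$ to $y'$ comes within distance $1$ of a cut. Let $d(y)$ be the distance from $y$ to the cuts. Since the nearest cuts on either side of $y$ are regular, the integral over $y'$ of the fraction times $m(y')$ is at most $CN^2/(1+d(y))$. Splitting according to whether $d(y)>N^5$, and using regularity again, we bound \eqref{ims} by
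\[
CN^2\big(N^{-5}\Xi+N^{-10}\cdot N^5\cdot N^2\big)\le C\Xi/N .
\]

The linear part of $P$ changes only within distance $1$ of the cuts, since $\sum_l\chi_l=1$ elsewhere. In the $2$-neighbourhood of a cut we have $|\zeta|\le CN^2$, by regularity and the Sobolev inequality. The bound $|T_x(y)|\le x/(x^2+y^2)$ then gives $|\tau[\zeta]|\le CN^2$ in its $1$-neighbourhood, where $m$ has integral at most $2N^2$. So the change is $O(N^{-6})$, and
\begin{equation}\label{split}
P(v)\ge\sum_lP(\chi_lv)-C\Xi/N .
\end{equation}

\textit{Step 5. Lower bound.} If $\chi_l$ belongs to a good arc starting in $[t_i,t_i+N^9]$, then $\chi_lv$ is supported in $\{y\in t_i+I\}$ and has integral at most $4N^{12}$. By Step~1,
\[
R\,P(\chi_lv)\ge\mathcal P(b^{t_i})-CN^{24}/R^2 .
\]

For the bad arcs, take a cut-off $0\le\theta\le1$ with $|\theta'|\le1$ that equals $1$ within distance $N^{10}$ of them and vanishes beyond distance $N^{10}+1$. The ends of the bad arcs are regular, and $|T_x'(y)|\le C/y^2$. Hence on $\supp\chi_0$,
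\[
\big|T_x'*((1-\theta)G)\big|\le CN^2/N^{10}\le1 .
\]
This part of $\tau[\zeta]$ is therefore absorbed by the load. Completing the square in the rest and using \eqref{norms}, we get
\[
P(\chi_0v)\ge-\tfrac12\|(\theta G)'\|^2\ge-C\av{\mathbf 1_{\supp\theta}(G^2+\zeta^2)}\ge-C\,\Xi^{1/2}\Big(\frac\Xi N+\frac{N^{10}}R\Big)^{1/2}.
\]
We insert both bounds in \eqref{split}, use $\mathcal P\le0$ to include all indices $i$, and average over $t_0$. By \eqref{lln},
\begin{equation}\label{bandlow}
\inf_{\cC}P\ge d_N-CN^{-1/4}-o(1)\qquad\text{on }\{\Xi\le N^{1/4}\}.
\end{equation}

Since $P\ge-\Xi$, the bound \eqref{bandup} shows that the numbers $d_N\le0$ are bounded. By \eqref{bandup} and \eqref{bandlow}, both $\inf_\cC P$ and $\inf_{\cC_{A(N)}}P$ lie within $CN^{-1/4}$ of $d_N$, with probability at least $1-CN^{-1/4}$ in the limit. Hence $(d_N)$ is a Cauchy sequence, and $\inf_\cC P$ converges to its limit. The last claim follows from \eqref{bandup}.
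\end{proof}

\subsection{Main result}
We write $o_\kappa(1)$ for a random quantity $Y$ such that $\lim_{\kappa\to0}\limsup\PP(|Y|>c)=0$ for all $c>0$, where the inner limit is taken along \eqref{regime}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Lower bound.} Let $\rho$ be the empirical measure of a configuration $\bx$, and let $v:=\eta_\kappa*v_\rho\in\cC$. By Lemma~\ref{lem:discrete}(i),
\begin{equation}\label{start}
E_n(\bx)+o(1)\ge\tfrac12\|\xi_\kappa-\partial_xv\|^2+|v|_1=\tfrac12\|\xi_\kappa\|^2+P(v)-(\xi_{1/\kappa},\partial_xv).
\end{equation}
With $g$ and $e$ as in \eqref{long}, put $\vartheta:=\pi\|g\|_\infty+\|e\|$. By \eqref{taubound} and \eqref{P},
\[
|(\xi_{1/\kappa},\partial_xv)|\le\vartheta\big(1+|v|_1+\|\partial_xv\|^2\big)\le\vartheta\big(1+4P(v)+4\|\zeta\|^2\big).
\]
By \eqref{long}, $\vartheta(1+\|\zeta\|^2)=o_\kappa(1)$. If $\vartheta\le\frac14$, then $(1-4\vartheta)P(v)\ge\inf_\cC P$, because this infimum is non-positive. Lemma~\ref{lem:band} now gives
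\begin{equation}\label{finallow}
\min E_n\ge\tfrac12\|\xi_\kappa\|^2+P^*_\kappa-o_\kappa(1).
\end{equation}

\textbf{Upper bound.} By Lemma~\ref{lem:band} there is $A=A(\kappa)$ such that, with probability tending to one, some $v\in\cC_A$ satisfies $P(v)\le\min\{0,P_\kappa^*+\kappa\}$. By \eqref{P},
\[
\|\zeta-\partial_xv\|\le\|\zeta\|,\qquad \|\partial_xv\|\le2\|\zeta\|,\qquad |v|_1\le\|\zeta\|^2 .
\]
Take $\rho$ from Lemma~\ref{lem:short}, and put $\varrho:=\rho-\xi_\kappa+\partial_xv$. Expanding the square gives
\begin{multline*}
\mathcal E(\rho)=\tfrac12\|\xi_\kappa\|^2+P(v)
+\Big[(\zeta-\partial_xv,\varrho)+\tfrac12\|\varrho\|^2+L(\rho)-|v|_1\Big]\\
+(e,\varrho-\partial_xv)+(g,\rho-\xi_\kappa).
\end{multline*}
The seminorm $\|\zeta\|$ is of order $|\log\kappa|$, whereas $Y_\kappa$ and $\|e\|$ are bounded by positive powers of $\kappa$ in the mean. So the bracket and the term containing $e$ are at most $o_\kappa(1)$. For the last term we use $\rho-\xi_\kappa=(b-\eta_\kappa*b)'-\partial_xv_\rho$. The Fourier representation and \eqref{taubound} give
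\[
|(g,\rho-\xi_\kappa)|\le\pi\|g\|_\infty\Big(\av{(b-\eta_\kappa*b)^2}^{1/2}+L(\rho)\Big)=o_\kappa(1).
\]
Since $n\gg\log\gamma$, Lemma~\ref{lem:discrete}(ii) yields the inequality opposite to \eqref{finallow}.

Combining the two bounds with Lemma~\ref{lem:log}, we obtain
\[
\min E_n-Z_\gamma=P_\kappa^*+\frac{s^2}2\log\frac1\kappa+o_\kappa(1).
\]
The left-hand side does not depend on $\kappa$. Hence the deterministic numbers $P^*_\kappa+\frac{s^2}2\log\frac1\kappa$ converge to some $c_*$ as $\kappa\to0$, and (i) follows.

\medskip
\textbf{The mean distance.} For fixed $t>0$, let $m(t)$ be the minimum of \eqref{En} with $\gamma$ replaced by $\gamma/\sqrt t$. This parameter also satisfies \eqref{regime}, and $Z_{\gamma/\sqrt t}=\frac12\|\xi_{1/t^2}\|^2$. By (i) and Lemma~\ref{lem:log},
\[
m(t)-m(1)\to s^2\log t .
\]
Using $\bx$ as a competitor gives $m(t)\le m(1)+(t-1)\bar x/\gamma^2+o(1)$. Therefore
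\[
(t-1)\,\frac{\bar x}{\gamma^2}\ge s^2\log t-o(1)\qquad\text{for every }t>0 .
\]
Letting $t\to1$ from both sides proves (ii).

\medskip
\textbf{The length.} Summing Lemma~\ref{lem:trunc} over all dyadic $\ell\ge\kappa$ gives $\xi_\kappa=\tilde g+\tilde e$. Here $\|\tilde g\|_\infty+\|\tilde g'\|_\infty$ is bounded by a constant depending only on $\kappa$, and $\EE\|\tilde e\|^2\le C$ uniformly in $\kappa$. Since $\int T_x=0$ and $\int|T_x(y)||y|^{1/2}dy\le C\sqrt x$, there is $C_\kappa\ge1$ such that
\[
|\tau[\tilde g](x,\cdot)|\le C_\kappa\min\{1,\sqrt x\}.
\]
Put $c:=C_\kappa^{-2}$, so that $|\tau[\tilde g]|\le1$ for $x\le c$. Let $v$ be as in \eqref{start}. The inequality in \eqref{start} and the identity \eqref{tau} give
\[
E_n(\bx)+o(1)\ge\tfrac12\|\xi_\kappa\|^2-\tfrac12\|\tilde e\|^2-C_\kappa\int_c^\infty\av v\,dx .
\]
By (i) and Lemma~\ref{lem:log}, it follows that
\[
C_\kappa\int_c^\infty\av v\,dx\ge\frac{s^2}2\log\frac1\kappa-c_*-\tfrac12\|\tilde e\|^2-o(1).
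\]
If $\kappa=\kappa(\theta)$ is small enough, then by Markov's inequality the right-hand side exceeds $1$ with probability at least $1-\theta$ in the limit. The integral on the left equals $\gamma^{-2}\frac1{Mn}\sum_{i,j}(x_{ij}-c\gamma^4)^+$. As $1/C_\kappa\ge c$, this proves (iii).
\end{proof}

\appendix

\section{Equally spaced planes}\label{app:walls}

\begin{prop}
Let $y_j=j$. For all $M$, $n$ and $\gamma$, every minimiser of $E_n$ has the same set of positions $\{x_1,\dots,x_n\}$ on each plane. These positions minimise the wall energy
\begin{equation}\label{wallenergy}
\frac1{2n^2}\sum_{i\ne i'}V\big(\pi(x_i-x_{i'})\big)+\frac1{n\gamma^2}\sum_ix_i .
\end{equation}
\end{prop}

A minimiser of \eqref{wallenergy} has its first wall at $x=0$. So, up to scaling, this is the problem of \cite{GPPS,GvMPS} with one locked wall and $n-1$ free walls.

\begin{proof}
Let $E_n(\bx)<\infty$, and let $\bx^{(j)}$ be the configuration obtained by copying plane $j$ onto all planes. In $E_n(\bx)-\frac1M\sum_jE_n(\bx^{(j)})$, the load and the interactions within each plane cancel. What remains equals
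\[
\frac1{4\pi}\sum_{\theta}\int_\R J(k,\theta)\,\Big|\frac1{Mn}\sum_{i',j}e^{-ikx_{i'j}-i\theta j}\Big|^2dk,
\qquad J(k,\theta):=\sum_{l=1}^{M-1}S(k,l)(\cos l\theta-1),
\]
where $\theta$ runs over $\frac{2\pi}M\{1,\dots,M-1\}$. For $k>0$, the second formula in \eqref{S} gives
\begin{align*}
J(k,\theta)&=\frac{2\pi}k\,\frac{\partial}{\partial k}\Big(k\sum_{l\ge1}e^{-kl}(\cos l\theta-1)\Big)\\
&=-\frac{\pi(1-\cos\theta)}k\,\frac\partial{\partial k}\bigg(\frac k{\sinh k}\cdot\frac{\cosh k+1}{\cosh k-\cos\theta}\bigg).
\end{align*}
Both factors in the last bracket are positive and non-increasing, and the first has negative derivative. Hence $J>0$. The energy difference is therefore positive unless all planes carry the same positions. In that case $E_n$ equals \eqref{wallenergy}, because $\sum_{l=0}^{M-1}W_M(x,l)=V(\pi x)$ and $\sum_{l=1}^{M-1}W_M(0,l)=-\log M$.
\end{proof}

\section{Proof of Lemma~\ref{lem:planes}}\label{app:planes}

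Let $\Sigma_k:=h_1+\dots+h_k$. Since the $h_j$ are positive, $\PP(\Sigma_k\le k/2)\le e^{-ck}$. For $0\le j\le M$,
\begin{equation}\label{bridge}
y_j-j=\frac M{\Sigma_M}\Big((\Sigma_j-j)-\frac jM(\Sigma_M-M)\Big),\qquad |y_j-j|\le M .
\end{equation}
The law of the spacings is invariant under cyclic shifts. So $\EE\av f=\EE\int_{y_0}^{y_1}f$ whenever $f(y)$ is a functional of $B(y+\cdot)-B(y)$.

\smallskip
(i) Let $m_k:=\max_{|j|\le k}|y_j-j|$. By \eqref{bridge} and the inequalities of Rosenthal and Doob, $\EE m_k^p\le C_pk^{p/2}$ for all $k$ and $p$. Let $k_*$ be the smallest number $k=2^i\lceil\lambda\rceil$, with $i\ge2$, such that $m_k\le k/4$. By Markov's inequality, the probability that $k_*=2^i\lceil\lambda\rceil$ decays faster than any power of $2^{-i}$. The Cauchy--Schwarz inequality then gives $\EE m_{k_*}^p\le C_p\lambda^{p/2}$.

The interval $[y_{-k_*},y_{k_*}]$ contains $[y_0-\lambda,y_1+\lambda]$, and $|B|\le m_{k_*}+1$ on it. The expectation in (i) is therefore at most $\EE[y_1(2m_{k_*}+2)^p]\le C_p\lambda^{p/2}$.

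\smallskip
(ii) By (i) and truncation, we may assume that $\mathcal G$ is bounded and Lipschitz. Let $w_j$ be the two-sided walk $t\mapsto\lambda^{-1/2}\sum_{j<i\le j+\lambda t}(1-h_i)$, with indices taken modulo $M$ and the usual sign convention for $t<0$.

For $y\in[y_0,y_1)$, the path $B^{\lambda,y}-w_0$ tends to zero in probability, uniformly on $[-T,T]$. Indeed, the normalisation in \eqref{bridge} contributes an error of order $(\lambda/M)^{1/2}$. Moreover, the index of the plane below $y+\lambda t$ differs from $\lambda t$ by an amount of order $\sqrt\lambda$, and $w_0$ is asymptotically equicontinuous. Consequently
\[
\av{\mathcal G(B^{\lambda,\cdot})}-\frac1M\sum_{j=0}^{M-1}h_{j+1}\,\mathcal G(w_j)\to0\qquad\text{in }L^1(\PP).
\]
A single increment has a vanishing effect on $w_j$. So, by Donsker's theorem, the mean of each term in the sum tends to $\EE\,\mathcal G(s\beta)$. Terms at cyclic distance larger than $2T\lambda+4$ are independent, and hence the variance of the average is $O(\lambda/M)$.

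\smallskip
(iii) On the event $\Sigma_M\le2M$, whose probability tends to one, we have $y_j-y_{j-1}\ge h_j/2$. Hence
\[
\EE\big[\Pi_r\mathbf 1_{\{\Sigma_M\le2M\}}\big]\le2\sum_{k\ge1}\EE\min\{1,4r^2\Sigma_k^{-2}\}.
\]
For $r\le1$ the $k$-th term is at most $16k^{-2}+e^{-ck}$, and each term tends to zero with $r$. Dominated convergence completes the proof. \qed

\end{document}
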